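\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\def\BC{{\mathbb C}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\CA{{\mathcal A}}
\def\CO{{\mathcal O}}
\def\CZ{{\mathcal Z}}
\def\Tr{{\mbox{\rm Tr}}}
\def\Irr{{\mbox{\rm Irr}}}
\def\Hom{{\mbox{\rm Hom}}}
\def\SL{{\mbox{\rm SL}}}
\def\GL{{\mbox{\rm GL}}}
\def\diag{{\mbox{\rm diag}}}
\def\w{{\omega}}
\def\ts{{\tilde s}}
\def\pf{\noindent{\it Proof. }}
\def\qed{{\hfill$\square$\medskip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Local Integrality, Blocks and a Theorem of Frobenius for Semisimple Quasi-Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
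\maketitle

\begin{abstract}
In this paper, we prove an integrality theorem for the modular representation of an arbitrary
modular category. The $S$-matrix is a product of commuting factors $s_p$, one for each prime,
and we show that $s_p$ has only powers of $p$ in its denominators. We deduce a form of Frobenius'
theorem on the equation $x^m=1$ which is valid for every semisimple complex quasi-Hopf algebra
$H$: if $m$ is divisible by the $p$-part of the Frobenius-Schur exponent, then the $m$-th
indicator of the regular representation is divisible by the $p$-part of $\dim H$. We also obtain
a block theory for modular categories. The $p$-blocks of the fusion ring are the connected
components of $s_p$, the $p'$-part of the twist is constant on each block, and the theorems of
Osima and Brauer-Nesbitt, together with Brauer's bound for the size of a block, hold in this
generality.
\end{abstract}

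\section{Introduction}
Let $H$ be a semisimple Hopf algebra over $\BC$ with normalized integral $\Lambda$. Following
Linchenko and Montgomery \cite{LM00}, the $m$-th Frobenius-Schur indicator of an $H$-module with
character $\chi$ is
\begin{equation}\label{eq:hopf}
\nu_m(\chi)=\chi\Big(\sum \Lambda_1\Lambda_2\cdots\Lambda_m\Big).
\end{equation}
Mason and Ng \cite{MN05} extended $\nu_2$ to semisimple quasi-Hopf algebras and proved that it is
gauge invariant. Ng and Schauenburg then did the same for all $m$, and for all spherical fusion
categories (\cite{NS07}, \cite{NS08}). Write $\nu_m(H)$ for the $m$-th indicator of the regular
representation. If $H=\BC[G]$ is a group algebra then
\begin{equation}\label{eq:count}
\nu_m(H)=\#\{x\in G\mid x^m=1\}.
\end{equation}
So the indicators supply a way of counting the elements of given order in a setting where there
are no elements. It is natural to ask how much of the arithmetic of finite groups survives.

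\medskip
\noindent Cauchy's theorem does survive. This was shown for Hopf algebras by Kashina,
Sommerh\"auser and Zhu \cite{KSZ06}, for quasi-Hopf algebras in \cite{NS07}, and for spherical
fusion categories by Bruillard, Ng, Rowell and Wang \cite{BNRW16}, where it is a main step toward
rank-finiteness for modular categories. It says that the dimension and the Frobenius-Schur
exponent have the same prime divisors.

\medskip
\noindent The next theorem in line is that of Frobenius \cite{Fro95}: the number (\ref{eq:count})
is divisible by $\gcd(m,|G|)$. In particular, for any set of primes $\pi$, the number of
$\pi$-elements of $G$ is divisible by $|G|_\pi$. Shimizu \cite{Shi12} formulated the corresponding
statement for semisimple Hopf algebras and obtained partial results for group-theoretical ones.
The difficulty in general is that the usual proofs depend on subgroups, on power maps or on
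symmetric powers, and none of these is available. The same obstacle stands in the way of Brauer's
theory of blocks. Recent progress on related questions, such as Li's proof of Kashina's exponent
conjecture for group-theoretical Hopf algebras \cite{Li26} and Burciu's theorem of It\^o-Michler
type \cite{Bur26}, assumes that the category is group-theoretical or weakly integral.

\medskip
\noindent We shall work with an \emph{arbitrary} modular category $\CC$. Let $d_a$ and $\theta_a$
be the dimensions and twists of its simple objects, $\ts$ its $S$-matrix, and $D=\sum_a d_a^2$.
By the congruence subgroup theorem (\cite{NS10}, \cite{DLN15}), the modular representation of
$\CC$ factors through a finite group $\SL_2(\BZ/n)=\prod_p \SL_2(\BZ/n_p)$. The normalized
$S$-matrix is therefore a product of commuting matrices
\begin{equation}
s=\prod_p s_p .
\end{equation}
The denominators of $s$ involve every prime dividing $D$, and the congruence subgroup theorem does
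not say how they are shared among the factors. Fix a prime $\ell$ and a valuation $v$ of
$\overline\BQ$ with $v(\ell)=1$. Say that simple objects $a$, $b$ lie in the same \emph{block} if
$\ts_{ca}/d_a$ and $\ts_{cb}/d_b$ are congruent at $v$ for all $c$. We will prove the following.
\begin{quote}
\begin{enumerate}
\item[(a)] The matrix $s_p$, and indeed the whole image of $\SL_2(\BZ/n_p)$, has entries in
$\BZ[\zeta_{n_p},1/p]$.
\item[(b)] The blocks are the connected components of the graph which joins $a$ to $b$ when
$(s_\ell)_{ab}\ne0$. If $a$ and $b$ lie in one block, then the order of $\theta_a/\theta_b$ is a
power of $\ell$.
\item[(c)] Every block $B$ satisfies
$$\sum_{a\in B}\ell^{\,2v(d_a)}\le \ell^{\,v(D)} .$$
\item[(d)] Let $H$ be a semisimple quasi-Hopf algebra over $\BC$ with Frobenius-Schur exponent $N$.
\begin{enumerate}
\item[(i)] If $N_\pi$ divides $m$, then $\nu_m(H)$ is divisible by $(\dim H)_\pi$.
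\item[(ii)] If $m$ is prime to $\ell$ and divisible by $N/N_\ell$, then $\nu_m(H)$ is prime to
$\ell$. In particular it is not zero.
\end{enumerate}
\end{enumerate}
\end{quote}

Part (a) is the main theorem, and the others are derived from it and from its proof. For a group
algebra, (d) says that the number of $\pi$-elements is divisible by $|G|_\pi$ and that the number
of $\ell$-regular elements is prime to $\ell$. Part (d)(i) gives Shimizu's statement in full for
every semisimple Hopf algebra of square-free exponent. We do not settle that statement at a prime
$\ell$ for which $N_\ell$ does not divide $m$. At such primes it is false for quasi-Hopf algebras
(Example \ref{ex:cyclic}), and Theorem \ref{t:powers} shows that our hypothesis on $m$ is the
right one, up to a factor of 2, for the full family of generalized indicators.

\medskip
The proofs start from the congruence $\Tr(E)^q\equiv\Tr(E^q)$ for the rotation operator $E$ whose
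trace is an indicator. This congruence is also the source of Cauchy's theorem in \cite{KSZ06},
\cite{NS07} and \cite{BNRW16}. What is new here is its interpretation: modulo $\ell$, conjugation
by $s_\ell$ acts on the fusion ring as a power of the Frobenius map (Proposition \ref{p:key}). An
element fixed by $s_\ell$ therefore cannot have a non-zero nilpotent reduction, and this forces it
to be integral. The statements in Sections 4 and 5 are modelled on classical block theory
(cf.\ \cite[Chapter 3]{Nav98}), and the argument of Section 5 adapts that of Brauer and Feit
\cite{BF59}.

\medskip
Section 2 collects the facts that we need about modular categories and generalized indicators. We
prove (a) in Section 3 and (b) in Section 4. Section 5 determines the valuations of the entries of
$s_\ell$ and establishes (c). Section 6 treats indicators and proves (d), and in Section 7 we
specialize to twisted quantum doubles.

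\section{Modular Categories and Generalized Indicators}
In this section we fix notation and state the results that we quote. General references are
\cite{BK01} and \cite{ENO05}. All categories are over $\BC$. We write $\zeta_n=e^{2\pi i/n}$ and
$\BQ_n=\BQ(\zeta_n)$. For a positive integer $n$, its $p$-part and $\pi$-part are $n_p$ and
$n_\pi$. Divisibility of algebraic integers is meant in the ring of all algebraic integers.

\medskip
Let $\CC$ be a modular category and $I$ the set of isomorphism classes of its simple objects, with
$0\in I$ the unit object. Let $\{e_a\}$ be the standard basis of $\BC^I$. The $S$-matrix $\ts$ is
normalized as in \cite{BK01}. The dimensions $d_a=\ts_{0a}$ are non-zero real algebraic integers,
and $D^{-1/2}\ts$ is symmetric and unitary. The twists $\theta_a$ are roots of unity with
$\theta_0=1$. We denote by $N$ the least common multiple of their orders.

For $X\in\CC$ let $M_X$ be the matrix with entries
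$$(M_X)_{ab}=\dim\Hom(a,X\otimes b).$$
Its transpose is $M_{X^*}$. The matrices $M_a$ $(a\in I)$ are a $\BZ$-basis of a commutative ring
$K$, the \emph{fusion ring}, and $M_ae_0=e_a$. By Verlinde's formula the columns of $\ts$ are
common eigenvectors of $K$. The eigenvalues on the $a$-th column define a character $\chi_a$ of
$K$, given by $\chi_a(M_b)=\ts_{b^*a}/d_a$. These characters are distinct and their values are
algebraic integers.

\begin{thm}\label{t:congruence}{\rm (\cite{NS10}, \cite[Theorem II]{DLN15})}
There is a representation $\rho:\SL_2(\BZ)\to\GL_I(\BC)$ with
$$
s:=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\kappa\,\ts,\qquad
t:=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=\gamma\,\diag(\theta_a),
$$
where $\kappa^2D=\pm1$ and $\gamma$ is a root of unity. Let $n$ be the order of $t$. Then $N\mid n$,
the representation $\rho$ factors through $\SL_2(\BZ/n)$, and its matrices have entries in $\BQ_n$.
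For each automorphism $\sigma$ of $\BQ_n$, the matrix $G_\sigma=\sigma(s)s^{-1}$ is a signed
permutation matrix, and
$$\sigma^2(\rho(g))=G_\sigma\,\rho(g)\,G_\sigma^{-1}\qquad\mbox{for all } g\in\SL_2(\BZ).$$
\end{thm}

We fix such a $\rho$. The matrices $s$ and $t$ are symmetric and unitary. Put $u=sts^{-1}$.
Multiplying $2\times2$ matrices shows that
\begin{equation}\label{eq:tut}
s^{-1}=t\,u\,t .
\end{equation}

For a subring $R$ of $\BQ_n$ let $K_R$ be the $R$-span of $K$. Since the $\chi_a$ are distinct,
$K_{\BQ_n}$ consists of all matrices $x$ over $\BQ_n$ for which $s^{-1}xs$ is diagonal, and then
$s^{-1}xs=\diag(\chi_a(x))$. In particular
\begin{equation}\label{eq:uinK}
u\in K_{\BQ_n}.
\end{equation}
The coefficients of $x$ in the basis $\{M_a\}$ are the entries of the vector $xe_0$. Hence $x$ lies
in $K_R$ if, and only if, $xe_0$ has entries in $R$, and this holds if, and only if, the matrix $x$
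has entries in $R$. Applying $s^{-1}x=\diag(\chi_a(x))s^{-1}$ to $e_0$ gives
\begin{equation}\label{eq:chi}
\chi_a(x)=\frac{(s^{-1}xe_0)_a}{(s^{-1})_{a0}}\,.
\end{equation}

Now let $\CA$ be a spherical fusion category. Its center $\CZ(\CA)$ is a modular category of
dimension $(\dim\CA)^2$ \cite{Mu03}. In the next statement, $\theta$ and $\ts$ refer to $\CZ(\CA)$.

\begin{thm}\label{t:indicators}{\rm (\cite[Section 2 and Corollary 5.6]{NS10})}
Let $W$ be a simple object of $\CZ(\CA)$, $X\in\CA$ and $m\ge1$. There is a linear operator $E$ on
$\Hom_\CA(W,X^{\otimes m})$ with $E^m=\theta_W^{-1}id$, whose trace $\nu_m^W(X)$ is given by
\begin{equation}\label{eq:nu}
\nu_m^W(X)=\frac1{\dim\CA}\sum_{Y}\ts_{WY}\,\theta_Y^m\,\dim\Hom_\CA(Y,X).
\end{equation}
Here $Y$ runs over the simple objects of $\CZ(\CA)$. If $W$ is the unit object, then $\nu^W_m(X)$
is the $m$-th Frobenius-Schur indicator $\nu_m(X)$.
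\end{thm}

We will use this in the following form.

\begin{lem}\label{l:rotation}
Let $X\in\CC$, $a,b\in I$ and $m\ge1$. The $(a,b)$ entry of $s\,t^mM_X\,t^{-m}s^{-1}$ is the trace
of an operator $E$ on a space of dimension $(M_X^m)_{ab}$ such that
$E^m=\theta_a^{-1}\theta_b\,id$.
\end{lem}
\pf Since $\CC$ is modular, $\CZ(\CC)$ is equivalent to $\CC\boxtimes\CC^{rev}$ \cite{Mu03}. The
simple object $W=a\boxtimes b^*$ has underlying object $a\otimes b^*$ and twist
$\theta_a\theta_b^{-1}$. Its $S$-matrix entry with $c\boxtimes d^*$ is
$\ts_{ac}\overline{\ts_{bd}}$. The space $\Hom(a\otimes b^*,X^{\otimes m})$ has dimension
$(M_X^m)_{ab}$, and (\ref{eq:nu}) becomes
$$
\nu_m^W(X)=\frac1D\sum_{c,d}\ts_{ac}\,\theta_c^m\,(M_X)_{cd}\,\theta_d^{-m}\,\overline{\ts_{bd}}\,.
$$
As $s^{-1}=\bar s$ and $|\kappa|^2=1/D$, this is the required entry. \qed

\section{Local Factors of the Modular Representation}
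For the rest of the paper $\ell$ is a prime, which need not divide $n$, and $v$ is a valuation of
$\overline\BQ$ with $v(\ell)=1$. Let $\CO$ be the ring of $x\in\BQ_n$ with $v(x)\ge0$. We call a
number or a matrix \emph{integral} if its entries have non-negative valuation. We write $x\equiv y$
if all entries of $x-y$ have positive valuation.

Write $n=n_\ell n'$, so that
$$\SL_2(\BZ/n)=\SL_2(\BZ/n_\ell)\times\SL_2(\BZ/n').$$
Let $\Gamma_\ell$ and $\Gamma'$ be the images under $\rho$ of the two factors. They commute with
each other, and we have the corresponding factorizations
$$s=s_\ell s',\qquad t=t_\ell t',\qquad u=u_\ell u'.$$
Here $t_\ell=t^e$ and $u_\ell=u^e$, where $e\equiv1 \pmod{n_\ell}$ and $e\equiv0\pmod{n'}$.
Likewise $t'$ and $u'$ are powers of $t$ and $u$. Relation (\ref{eq:tut}) holds in each factor. The
group $\Gamma_\ell$ is generated by $t_\ell$ and $u_\ell$, and also by $t_\ell$ and $s_\ell$, and
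similarly for $\Gamma'$.

\begin{lem}\label{l:galois}
\begin{enumerate}
\item[\rm (i)] The matrices $u_\ell$ and $s_\ell$ are symmetric and unitary.
\item[\rm (ii)] If $\sigma(\zeta_n)=\zeta_n^k$, then $\sigma(u_\ell)^k=u_\ell$.
\item[\rm (iii)] The matrices in $\Gamma_\ell$ have entries in $\BQ_{n_\ell}$.
\end{enumerate}
\end{lem}
\pf (i) Since $s^2$ is central in the image of $\rho$, the transpose of $u$ is $s^{-1}ts=u$. So
$u_\ell$ is symmetric, and so is $s_\ell^{-1}=t_\ell u_\ell t_\ell$. All matrices $\rho(g)$ are
unitary.

(ii) We have $\sigma(s)=G_\sigma s$ and $\sigma(t)=t^k$. By Theorem \ref{t:congruence},
$$\sigma(u)=G_\sigma u^kG_\sigma^{-1}=\sigma^2(u)^k .$$
Apply $\sigma^{-1}$ and raise to the $e$-th power.

(iii) If $k\equiv1\pmod{n_\ell}$, then $\sigma$ fixes $t_\ell$, and it fixes $u_\ell$ by (ii). \qed

There is only one prime above $\ell$ in $\BQ_{n_\ell}$. Consequently the valuation of an element of
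this field does not depend on the choice of $v$, and is unchanged by Galois conjugation. We will
use this repeatedly for the entries of matrices in $\Gamma_\ell$.

Fix a power $q>1$ of $\ell$ such that
$$q\equiv0\pmod{n_\ell},\qquad q\equiv1\pmod{n'} .$$
Then $t^q=t'$. The residue field of $\CO$ is generated by $\zeta_{n'}$, so $c^q\equiv c$ for all
$c\in\CO$.

\begin{prop}\label{p:key}
For every $x\in K_\CO$ the matrix $s_\ell^{-1}x\,s_\ell$ is integral, and
$$s_\ell^{-1}\,x\,s_\ell\equiv x^q .$$
\end{prop}
\pf Let $X\in\CC$ and $A=s\,t^qM_X\,t^{-q}s^{-1}$. By Lemma \ref{l:rotation}, $A_{ab}=\Tr(E)$ for
an operator $E$ whose eigenvalues are roots of unity. Hence $A_{ab}\in\CO$. As $q$ is a power of
$\ell$,
$$
A_{ab}\equiv\Tr(E)^q\equiv\Tr(E^q)=\theta_a^{-1}\theta_b\,(M_X^q)_{ab}\,.
$$
The diagonal matrix $t_\ell$ has $\ell$-power order, so $t_\ell\equiv1$. Therefore
\begin{equation}\label{eq:A}
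A\equiv t^{-1}M_X^q\,t\equiv t'^{-1}M_X^q\,t' .
\end{equation}
On the other hand, (\ref{eq:tut}) gives $s't'=t'^{-1}u'^{-1}$, and so
$$s\,t^q=s_\ell\,s't'=t'^{-1}s_\ell\,u'^{-1}.$$
By (\ref{eq:uinK}), $u'$ commutes with $M_X$. Thus $A=t'^{-1}s_\ell M_Xs_\ell^{-1}t'$. Comparing
this with (\ref{eq:A}), we see that $s_\ell M_Xs_\ell^{-1}$ is integral and congruent to $M_X^q$.
Now transpose, using Lemma \ref{l:galois}(i), and replace $X$ by $X^*$. This proves the proposition
for $x=M_X$.

For a general element $x=\sum_a c_aM_a$ with $c_a\in\CO$, it follows that $s_\ell^{-1}x\,s_\ell$
is integral and that
$$
s_\ell^{-1}x\,s_\ell\equiv\sum_a c_aM_a^q\equiv\sum_a c_a^qM_a^q\equiv x^q,
$$
since $K$ is commutative. \qed

\begin{lem}\label{l:scaling}
Suppose that $x\in K_{\BQ_n}$ commutes with $s_\ell$ and that the eigenvalues of $x$ are integral.
Then $x\in K_\CO$.
\end{lem}
\pf Suppose not. Then there is $c\in\BQ_n$ with $v(c)>0$ such that $y=cx$ lies in $K_\CO$ and
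$y\not\equiv0$. All eigenvalues of $y$ have positive valuation, so the reduction of $y$ is a
nilpotent matrix. But Proposition \ref{p:key} gives
$$y=s_\ell^{-1}y\,s_\ell\equiv y^q .$$
Hence $y\equiv y^{q^j}$ for all $j$, and so $y\equiv0$. This is a contradiction. \qed

\begin{thm}\label{t:main}
Let $\CC$ be a modular category. Then $\Gamma'\subseteq\GL_I(\CO)$. Consequently, for every prime
$p$,
$$\rho\big(\SL_2(\BZ/n_p)\big)\subseteq\GL_I\big(\BZ[\zeta_{n_p},1/p]\big).$$
\end{thm}
\pf The matrix $u'$ lies in $K_{\BQ_n}$, commutes with $s_\ell$, and has finite order. By Lemma
\ref{l:scaling} it is integral. The matrix $t'$ is clearly integral, and these two matrices
generate the finite group $\Gamma'$. This proves the first statement.

If $\ell\ne p$, then $\rho(\SL_2(\BZ/n_p))$ is contained in $\Gamma'$. Since $\ell$ and $v$ are
arbitrary, its entries are integral at every prime which does not lie above $p$. They belong to
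$\BQ_{n_p}$ by Lemma \ref{l:galois}(iii). \qed

\begin{remark}
{\rm If $\ell\nmid N$, then $t_\ell$ is a scalar, and so $\Gamma_\ell$ consists of scalars. In this
case the theorem says that $s$ is integral. Since $s_{00}^2=\pm1/D$, we get $v(D)=0$. This is the
statement in Cauchy's theorem \cite{BNRW16} that every prime divisor of $D$ divides $N$.}
\end{remark}

\section{Blocks of Modular Categories}
In this section we compare two partitions of $I$. One comes from the fusion rules modulo $\ell$,
and the other from the action of $\Gamma_\ell$.

\begin{defn}
{\rm Two elements $a,b\in I$ lie in the same \emph{block} if $\chi_a(x)\equiv\chi_b(x)$ for all
$x\in K$. The block containing $0$ is the \emph{principal block}.}
\end{defn}

For $J\subseteq I$ let $f_J$ be the diagonal projection onto the span of $\{e_a\mid a\in J\}$, and
put
$$E_J=s\,f_J\,s^{-1}\in K_{\BQ_n}.$$
As usual, $J$ is a union of blocks if, and only if, $E_J\in K_\CO$. Indeed, if $E_J\in K_\CO$ then
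$\chi_a(E_J)$, which is 0 or 1, is constant on blocks. Conversely, let $J$ be a union of blocks. By
the Chinese remainder theorem there is $x\in K_\CO$ with $\chi_a(x)\equiv1$ for $a\in J$ and
$\chi_a(x)\equiv0$ otherwise. The integral matrices $x^{\ell^j}$ converge $v$-adically to $E_J$,
which is therefore integral.

\begin{thm}\label{t:osima}
The following conditions on a subset $J$ of $I$ are equivalent.
\begin{enumerate}
\item[\rm (i)] $J$ is a union of blocks.
\item[\rm (ii)] $(s_\ell)_{ab}=0$ whenever $a\in J$ and $b\notin J$.
\item[\rm (iii)] $\displaystyle\sum_{a\in J}\ts_{ba}\,\overline{\ts_{ca}}=0$ whenever the order of
$\theta_b/\theta_c$ is divisible by $\ell$.
\end{enumerate}
\end{thm}
\pf As $s_\ell$ is symmetric, (ii) says that $f_J$ commutes with $s_\ell$. Since $f_J$ always
commutes with $t_\ell$, this means that $f_J$ commutes with $\Gamma_\ell$. Condition (iii) says that
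$E_J$ commutes with $t_\ell$. Since $E_J$ always commutes with $u_\ell$, this means that $E_J$
commutes with $\Gamma_\ell$. Because $s$ normalizes $\Gamma_\ell$, (ii) and (iii) are equivalent.
If they hold, then $E_J\in K_\CO$ by Lemma \ref{l:scaling}, and (i) follows.

Now assume (i), so that $E_J\in K_\CO$. Consider the matrix
$$f=s_\ell\,f_J\,s_\ell^{-1}=s'^{-1}E_J\,s' .$$
By Theorem \ref{t:main}, $s'$ lies in $\GL_I(\CO)$, so $f$ is integral. Proposition \ref{p:key}
gives $s_\ell^{-1}E_Js_\ell\equiv E_J$, and conjugating by $s'$ we obtain
\begin{equation}\label{eq:ff}
f_J\equiv f .
\end{equation}
The first expression for $f$ and Theorem \ref{t:main} show that the entries of $f$ lie in
$\BZ[\zeta_{n_\ell},1/\ell]$. They are integral at the unique prime above $\ell$, so they are
algebraic integers.

The matrix $f$ is a Hermitian idempotent. So are all its Galois conjugates, because complex
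conjugation commutes with the automorphisms of a cyclotomic field. Each diagonal entry of $f$ is
therefore an algebraic integer all of whose conjugates lie in $[0,1]$. Taking norms, we see that it
is 0 or 1. A Hermitian idempotent with this property is diagonal. Now (\ref{eq:ff}) forces $f=f_J$,
which is (ii). \qed

\begin{cor}\label{c:twist}
The blocks are the connected components of the graph on $I$ which joins $a$ to $b$ when
$(s_\ell)_{ab}\ne0$. In particular they depend only on $\ell$, and not on $v$. If $a$ and $b$ lie in
the same block, then the order of $\theta_a/\theta_b$ is a power of $\ell$.
\end{cor}
\pf The first two statements restate the equivalence of (i) and (ii). The diagonal matrix $t'$
commutes with $s_\ell$, so its entries are constant on each connected component. \qed

Thus a congruence between two columns of the character table of the fusion ring forces an
\emph{equality} between the $\ell'$-parts of the corresponding twists. Next we obtain the analog of
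the Brauer-Nesbitt theorem on characters of defect zero, together with its converse.

\begin{cor}\label{c:defect0}
For $a\in I$ the following are equivalent.
\begin{enumerate}
\item[\rm (i)] $v(D/d_a^2)=0$.
\item[\rm (ii)] $\{a\}$ is a block.
\item[\rm (iii)] $\ts_{ba}=0$ for every $b$ such that the order of $\theta_b$ is divisible by $\ell$.
\end{enumerate}
\end{cor}
\pf The $b$-th entry of $E_{\{a\}}e_0$ is $(d_a^2/D)(\ts_{ba}/d_a)$. The numbers $\ts_{ba}/d_a$ are
algebraic integers, and the one with $b=0$ is 1. So $\{a\}$ is a block if, and only if,
$v(d_a^2/D)\ge0$. Since $D/d_a^2=\sum_b|\ts_{ba}/d_a|^2$ is an algebraic integer, (i) and (ii) are
equivalent. Since $\ts_{0a}\ne0$ and $\theta_0=1$, condition (iii) is equivalent to Theorem
\ref{t:osima}(iii) for $J=\{a\}$. \qed

\section{Heights and the Size of a Block}
We say that $b\in I$ has \emph{height zero} if $v(d_b)\le v(d_a)$ for all $a$ in the block of $b$.
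The unit object has height zero. Put
$$w(a)=v(d_a)-\tfrac12v(D).$$
This is the valuation of $(s^{-1})_{a0}=\bar\kappa\,d_a$.

\begin{thm}\label{t:heights}
Let $B$ be a block and $a,b\in B$. Then
$$v\big((s_\ell)_{ab}\big)\ge w(a),$$
and equality holds if $b$ has height zero. In particular, if $b$ has height zero then
$(s_\ell)_{ab}\ne0$ for every $a\in B$.
\end{thm}
\pf Let $z=s_\ell^{-1}=\overline{s_\ell}$. This matrix is symmetric, and its entries have the same
valuations as those of $s_\ell$. For $b\in I$ define $y_b\in K_{\BQ_n}$ by
$$y_be_0=s'e_b .$$
By Theorem \ref{t:main}, the elements $y_b$ form an $\CO$-basis of $K_\CO$. By (\ref{eq:chi}),
\begin{equation}\label{eq:yb}
\chi_a(y_b)=\frac{z_{ab}}{(s^{-1})_{a0}}\,.
\end{equation}
These numbers are integral, which proves the inequality.

Call $b\in B$ \emph{good} if $\chi_a(y_b)$ is a unit of $\CO$ for some $a\in B$. By the definition
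of a block it is then a unit for all $a\in B$, that is, $v(z_{ab})=w(a)$ for all $a\in B$. We must
show that every element of height zero is good.

By Theorem \ref{t:osima} and (\ref{eq:yb}), $\chi_a(y_b)=0$ if $a\in B$ and $b\notin B$. Write
$1\in K_\CO$ as an $\CO$-linear combination of the $y_b$ and apply $\chi_a$ for some $a\in B$. This
shows that a good element $c\in B$ exists. For every $a\in B$,
$$w(a)=v(z_{ac})=v(z_{ca})\ge w(c),$$
so $c$ has height zero. If $b\in B$ is any element of height zero, then
$$v(z_{cb})=v(z_{bc})=w(b)=w(c).$$
Hence $\chi_c(y_b)$ is a unit, and $b$ is good. \qed

Taking $a=b=0$, we see that the least valuation of an entry of $s_\ell$ is exactly $-\frac12v(D)$.
Together with Theorem \ref{t:main}, this says that $s_\ell$ carries the $\ell$-part of the
denominator of $s$ and nothing else.

\begin{thm}\label{t:size}
Every block $B$ of a modular category satisfies
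$$\sum_{a\in B}\ell^{\,2v(d_a)}\le\ell^{\,v(D)} .$$
In particular $|B|\le\ell^{\,\delta}$, where $\delta=\max_{a\in B}v(D/d_a^2)$.
\end{thm}
\pf Choose $b\in B$ of height zero and put $x_a=(s_\ell)_{ab}$ for $a\in B$. Let $\Sigma$ be the
Galois group of $\BQ_{n_\ell}$ over $\BQ$. By Theorems \ref{t:main} and \ref{t:heights}, $x_a$ is a
non-zero element of $\BZ[\zeta_{n_\ell},1/\ell]$ of valuation $w(a)$. Its norm is therefore a
non-zero integer multiple of $\ell^{\,w(a)|\Sigma|}$. The inequality of the arithmetic and
geometric means gives
$$\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}|\sigma(x_a)|^2\ge\ell^{\,2w(a)} .$$
Each $\sigma(s_\ell)$ is unitary, so $\sum_{a\in B}|\sigma(x_a)|^2=1$ for every $\sigma$. Summing
over $a\in B$, we obtain $\sum_{a\in B}\ell^{\,2w(a)}\le1$, as required. \qed

The proof of Theorem \ref{t:heights} also shows that the principal block carries a local version
of the modular data, whose level is a power of $\ell$.

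\begin{cor}
Let $B$ be the principal block. The restrictions of $s_\ell$ and $t_\ell$ to $B$ define a unitary
representation of $\SL_2(\BZ/n_\ell)$. The ratio $(s_\ell)_{a0}/(s_\ell)_{00}$ has the same valuation
as $d_a$ for every $a\in B$, and the Verlinde coefficients
$$\sum_{a\in B}\frac{(s_\ell)_{ab}\,(s_\ell)_{ac}\,\overline{(s_\ell)_{ad}}}{(s_\ell)_{a0}}
\qquad(b,c,d\in B)$$
are integral.
\end{cor}
\pf The first two statements follow from Theorems \ref{t:osima} and \ref{t:heights}. The elements
$y_b$ with $b\in B$ form an $\CO$-basis of the algebra $K_\CO E_B$, and $y_0$ is a unit of this
algebra. So the elements $y_by_0^{-1}$ also form a basis. By (\ref{eq:yb}) we have
$\chi_a(y_by_0^{-1})=z_{ab}/z_{a0}$. Since $z$ is unitary, the structure constants of this basis
are the complex conjugates of the displayed numbers. They lie in $\CO\cap\BQ_{n_\ell}$, which is
stable under complex conjugation. \qed

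\section{The Theorem of Frobenius}
We return to indicators. For the regular object they are entries of the powers of $u$, so we begin
with these.

\begin{thm}\label{t:powers}
Let $\CC$ be a modular category and $m\ge1$.
\begin{enumerate}
\item[\rm (i)] If $N_\ell\mid m$, then $u^m$ is integral.
\item[\rm (ii)] If $u^m$ is integral, then $N_\ell\mid2m$.
\item[\rm (iii)] Suppose that $m$ is prime to $\ell$ and divisible by $N/N_\ell$. Then $(u^m)_{a0}$
has valuation $w(a)$ if $a$ lies in the principal block, and is zero otherwise.
\end{enumerate}
\end{thm}
\pf Since $\theta_0=1$, the matrix $t_\ell^m$ is a scalar if, and only if, $N_\ell\mid m$. The same
is true of its conjugate $u_\ell^m$. Similarly $u'^m$ is a scalar if $N/N_\ell$ divides $m$. These
scalars are roots of unity.

(i) Here $u^m$ is a root of unity times $u'^m$, which is integral by Theorem \ref{t:main}.

(ii) By Theorem \ref{t:main}, $u_\ell^m=u^mu'^{-m}$ is integral and has entries in
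$\BZ[\zeta_{n_\ell},1/\ell]$. So its entries are algebraic integers. The vector $u_\ell^me_0$ and
all its Galois conjugates have length one. Averaging over the Galois group as in Theorem
\ref{t:size}, we find that this vector has only one non-zero entry. Thus $u_\ell^m=\epsilon M_c$ for
some $c\in I$ and some scalar $\epsilon$ with $|\epsilon|=1$. The real matrix $M_c$ is then
symmetric and unitary, so $M_c^2=1$. Hence $u_\ell^{2m}$ is a scalar, and $N_\ell\mid2m$.

(iii) Here $u^m$ is a root of unity times $u_\ell^m$. Choose $k$ prime to $n$ with
$km\equiv1\pmod{n_\ell}$, and let $\sigma(\zeta_n)=\zeta_n^k$. By Lemma \ref{l:galois}(ii),
$$u_\ell^m=\sigma(u_\ell)=\sigma\big(t_\ell^{-1}s_\ell^{-1}t_\ell^{-1}\big).$$
So $(u^m)_{a0}$ is a root of unity times a Galois conjugate of $(s_\ell)_{a0}$. Now apply Theorems
\ref{t:osima} and \ref{t:heights} with $b=0$. \qed

The factor 2 in (ii) cannot be removed. For the semion category, with twists $1$ and $i$, we have
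$N=4$, while $u^2$ is a root of unity times a permutation matrix.

\medskip
Let $\CA$ be a spherical fusion category. Its \emph{Frobenius-Schur exponent} is the integer $N$
attached to the modular category $\CZ(\CA)$ \cite{NS07}. For a simple object $W$ of $\CZ(\CA)$ put
$$\nu_m^W(\CA)=\sum_{X\in\Irr(\CA)}d_X\,\nu_m^W(X),$$
and write $\nu_m(\CA)$ when $W$ is the unit object. These numbers are algebraic integers.

\begin{thm}\label{t:spherical}
Let $\CA$ be a spherical fusion category with Frobenius-Schur exponent $N$.
\begin{enumerate}
\item[\rm (i)] If $N_\ell\mid m$, then $v(\nu_m^W(\CA))\ge v(\dim\CA)$ for all $W$. Conversely, these
inequalities imply that $N_\ell\mid 2m$.
\item[\rm (ii)] Suppose that $m$ is prime to $\ell$ and divisible by $N/N_\ell$. Then
$\nu_m^W(\CA)\ne0$ if, and only if, $W$ lies in the principal block of $\CZ(\CA)$. In this case
$v(\nu_m^W(\CA))=v(d_W)$.
\end{enumerate}
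\end{thm}
\pf Take $\CC=\CZ(\CA)$, so that $D=(\dim\CA)^2$. For $Y\in\CZ(\CA)$ we have
$\sum_Xd_X\dim\Hom_\CA(Y,X)=d_Y$. So (\ref{eq:nu}) gives
$$
\frac{\nu_m^W(\CA)}{\dim\CA}=\frac1D\sum_Y\ts_{WY}\,\theta_Y^m\,d_Y=\gamma^{-m}(u^m)_{W0}\,.
$$
As $u^m\in K_{\BQ_n}$, this matrix is integral if, and only if, $u^me_0$ is. Both statements now
follow from Theorem \ref{t:powers}. \qed

Let $H$ be a semisimple quasi-Hopf algebra over $\BC$. Its category $\CA$ of finite-dimensional
modules has a canonical spherical structure, in which $d_X$ is the dimension of the vector space
$X$ (\cite{ENO05}, \cite[Section 7]{MN05}). Hence $\dim\CA=\dim H$, and $\nu_m(\CA)$ is the indicator
$\nu_m(H)$ of the regular representation. If $H$ is a Hopf algebra, then the indicators are given by
(\ref{eq:hopf}) and $N$ is the exponent of $H$ (\cite{NS07}, \cite{NS08}).

\begin{thm}\label{t:frobenius}
Let $H$ be a semisimple quasi-Hopf algebra over $\BC$ with Frobenius-Schur exponent $N$.
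\begin{enumerate}
\item[\rm (i)] If $\pi$ is a set of primes and $N_\pi\mid m$, then $\nu_m(H)$ is divisible by
$(\dim H)_\pi$.
\item[\rm (ii)] If $m$ is prime to $\ell$ and divisible by $N/N_\ell$, then $\nu_m(H)$ lies in no
prime ideal above $\ell$.
\end{enumerate}
\end{thm}
\pf Apply Theorem \ref{t:spherical} with $W$ the unit object. For (i), let $v$ run over all
valuations above the primes in $\pi$, and recall that $\nu_m(H)$ is an algebraic integer. For (ii),
let $v$ run over all valuations above $\ell$. \qed

\begin{cor}
Let $H$ be a semisimple Hopf algebra over $\BC$.
\begin{enumerate}
\item[\rm (i)] If the exponent of $H$ is square-free, then $\gcd(m,\dim H)$ divides $\nu_m(H)$ for
every $m\ge1$.
\item[\rm (ii)] If the exponent of $H$ divides $\dim H$, then $m$ divides $\nu_m(H)$ for every
divisor $m$ of $\dim H$ which is prime to $(\dim H)/m$.
\end{enumerate}
\end{cor}
\pf In both cases take $\pi$ to be the set of primes dividing $m$ in Theorem \ref{t:frobenius}(i).
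\qed

The hypothesis of (ii) is Kashina's conjecture, which is known for group-theoretical Hopf algebras
\cite{Li26}.

\section{Twisted Quantum Doubles of Finite Groups}
In this section we illustrate the results with the examples that motivated \cite{MN05}. Let $G$ be
a finite group and $\w$ a normalized 3-cocycle on $G$. Let $H$ be the algebra of functions on $G$,
made into a quasi-Hopf algebra by means of $\w$. The center of its module category is the module
category of the twisted quantum double $D^\w(G)$ \cite{DPR90}. Up to replacing $\w$ by its inverse,
according to one's conventions, we have \cite{NS08}
$$\nu_m(H)=\sum_{x^m=1}\ \prod_{j=1}^{m-1}\w(x,x^j,x).$$

\begin{example}\label{ex:cyclic}
{\rm Let $G=\BZ/\ell$ with $\ell$ odd, represented by $\{0,\dots,\ell-1\}$. Let
$\w(x,y,z)=\zeta_\ell^{\,x}$ if $y+z\ge\ell$, and $\w(x,y,z)=1$ otherwise. Then $N=\ell^2$ and
$$\nu_\ell(H)=\sum_{x}\zeta_\ell^{\,x^2},$$
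which has absolute value $\sqrt\ell$ in every embedding. It is not divisible by $\ell=\dim H$. So
for quasi-Hopf algebras the hypothesis $N_\pi\mid m$ of Theorem \ref{t:frobenius} cannot be replaced
by $(\dim H)_\pi\mid m$. Examples of this kind appear in \cite{Shi12}.}
\end{example}

Now let $\w=1$. The simple modules of $D(G)$ are indexed by pairs $(g,\psi)$, where $g$ represents a
conjugacy class and $\psi$ is an irreducible character of the centralizer of $g$. For
$\chi\in\Irr(G)$, the character of the fusion ring attached to $(1,\chi)$ takes the values
$$\psi(1)\,\frac{|g^G|\,\chi(g)}{\chi(1)},$$
up to complex conjugation. Our blocks therefore meet $\Irr(G)$ exactly in the $\ell$-blocks of
Brauer. Corollary \ref{c:defect0} contains the theorem that a character of defect zero vanishes on
$\ell$-singular elements. Theorem \ref{t:size} contains Brauer's bound $\ell^{2d}$ for the number of
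characters in a block of defect $d$.

The space $\BC^I$ may be identified with the conjugation-invariant functions on commuting pairs of
elements of $G$, on which $\SL_2(\BZ)$ acts by substitution. The factor $s_\ell$ acts only on the
$\ell$-parts of the two elements. For $\chi,\chi'\in\Irr(G)$ this gives
$$
(s_\ell)_{(1,\chi),(1,\chi')}=\frac1{|G|}\sum_{h\ \ell\mbox{\scriptsize -regular}}
\overline{\chi(h)}\,\chi'(h).
$$
This is the matrix on which the classical arguments of Osima and of Brauer and Feit are based. In
an arbitrary modular category, $s_\ell$ takes its place.

\begin{example}
{\rm Let $G=S_3$, so that $D=36$ and $N=6$. List the simple modules of $D(G)$ in the following order:
the trivial, sign and 2-dimensional representations of $G$, the three modules supported on
3-cycles, and the two supported on transpositions. Their dimensions are $1,1,2,2,2,2,3,3$. With
$\gamma=1$ we have
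$$
\begin{aligned}
s\,e_0&=\tfrac16\,(1,1,2,2,2,2,3,3),\\
s_2e_0&=\tfrac12\,(1,1,0,0,0,0,1,1),\\
s_3e_0&=\tfrac13\,(2,-1,1,1,1,1,0,0).
\end{aligned}
$$
The denominators are as in Theorem \ref{t:main}, and the supports of the last two vectors are the
principal blocks. The inequality of Theorem \ref{t:size} for the principal block reads $4\le4$ when
$\ell=2$, and $6\le9$ when $\ell=3$. All other blocks consist of a single object.}
\end{example}

\end{document}
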